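\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dt}{\mathcal{D}^{(t)}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the sampling theorems for diffusion distances
on changing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion distances can be used to compare points, or entire graphs,
when the weights on a data set vary with a parameter. Coifman and Hirn
stated that $n$ random samples determine these distances to within
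$C\sqrt{\tau/n}$, with probability $1-2e^{-\tau}$. Here we give a
short proof whose only probabilistic tools are Markov's inequality and
the union bound. A nonnegative function is written as a sum of
nonnegative layers, each taken from a finite list, and the square root
of its mean is estimated one layer at a time. The pointwise and global
theorems both follow from this estimate, which remains accurate when
the distances are small. We also derive the spectral formulas for the
two distances, and the common embedding, from Parseval's identity.
\end{abstract}

\end{frontmatter}

\section{Introduction} \label{sec: introduction}

In this paper we study how well a random sample captures the diffusion
geometry of a data set whose graph depends on a parameter. Let
$(X,\mu)$ be the data, and let $k_{\alpha}$ be the edge weights at
parameter $\alpha$. Extending the diffusion maps of \cite{CL}, Coifman
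and Hirn \cite{CH} defined a distance $D^{(t)}$ between points at two
different parameters, and a global distance $\Dt$ between two graphs.
They expressed both through eigenfunctions, and they gave sampling
theorems \cite[Theorems 5.1 and 5.2]{CH} according to which both can
be computed from $n$ random points with an error of order $n^{-1/2}$.
The sampling theorems carry most of the technical weight of \cite{CH},
and they are our main subject.

The proof in \cite{CH} moves the matrices and the integral operators
into a common Sobolev space with a reproducing kernel. It uses
restriction and extension operators, three concentration results from
\cite{DeVito, RBD}, and a Mercer expansion differentiated term by
term. For the pointwise distance, the outcome is an estimate of order
$n^{-1/2}$ for the difference of the \emph{squared} distances. Such an
estimate by itself gives only $n^{-1/4}$ for the distances when they
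are small, as they are for neighboring sample points. A proof of the
theorem as stated must therefore deal with the square root.

Our contribution is a proof that works with square roots from the
start. For one function $h$ with values in $[0,b]$, the square root of
the sample mean is within $\sqrt{b\tau/n}$ of the square root of the
true mean, with probability $1-2e^{-\tau}$. If $g = \sum_j h_j$ with
every $h_j \geq 0$, then the square root of the mean of $g$ is the
$\ell^2$ norm of the square roots of the means of the $h_j$. The
triangle inequality in $\ell^2$ thus carries the bound from the layers
$h_j$ to $g$. By choosing the layers from short lists, we obtain the
bound for a whole family of functions at once. A single application
then controls the densities, the iterated kernels, and both distances.
The argument quotes no concentration or embedding theorem, and it uses
neither eigenfunctions nor positive definiteness.

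The closest earlier work in method is that of von Luxburg, Belkin and
Bousquet \cite{LBB} on spectral clustering. From it we take the idea
of comparing empirical and continuous kernels in the supremum norm,
using covering numbers for the rows of the kernel and their products.
The square root bound for one function goes back, in the binomial
case, to Okamoto \cite{Okamoto}. Approximation at successive scales is
the chaining method of Kolmogorov and Dudley \cite{Dudley}, and
one-sided approximations are familiar from bracketing
\cite{Ossiander}. Uniform bounds for empirical norms appear in
\cite{GMPT} and \cite[Theorem 2.1]{vdG}; see also \cite{GK} for bounds
of ratio type. The bound in \cite{vdG} uses Dudley's theorem and a
deviation inequality for suprema. It treats one $L^2$ radius at a
time, and a union bound over dyadic radii would replace $\tau$ by
$\tau + \log\log n$. Nonnegative layers avoid both these tools and
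this loss. Later work such as \cite{MH, WR} concerns the different
regime in which the bandwidth of the kernel tends to zero, and we know
of no later proof of the two theorems considered here.

The paper is arranged as follows. Section \ref{sec: notation} fixes
notation and recalls the two distances. Section \ref{sec: spectral}
gives a brief derivation of the spectral formulas of \cite{CH}, with
questions of convergence left to \ref{sec: convergence}; nothing else
depends on it. We state the sampling theorems in Section
\ref{sec: sampling}, prove them in Section \ref{sec: proof}, and close
with a few comments in Section \ref{sec: conclusion}.

\section{Notation and preliminaries} \label{sec: notation}

We first gather the definitions that are used throughout.

\subsection{Notation} \label{sec: box}

We write $\mu g \triangleq \int_X g \, d\mu$ and
$z_+ \triangleq \max(z,0)$. All functions and kernels are real and
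measurable. The space of bounded functions on $X$, with the supremum
norm $\|\cdot\|_{\infty}$, is denoted by $B(X)$. Norms and inner
products of functions without a subscript are those of $L^2(X,\mu)$.

A $\delta$-net of a set $\F$ in a normed space is a subset that comes
within distance $\delta$ of every element of $\F$. The set $\F$ has
\emph{finite box dimension} if there are constants $C$ and $p$ such
that, for every $0 < \delta \leq 1$, it has a $\delta$-net with at
most $C\delta^{-p}$ elements. Such a set is bounded. The property
passes to finite unions, Cartesian products, and Lipschitz images, as
one sees by taking unions, products, and images of nets. In
particular, if $\F_1, \F_2 \subset B(X)$ have it, then so do the
families $\{f_1 - f_2\}$, $\{f_1 f_2\}$ and $\{f_1^2\}$, where $f_i$
ranges over $\F_i$.

\subsection{Diffusion distances}

Let $\I$ be a set of parameters. For each $\alpha \in \I$, a symmetric
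kernel $k_{\alpha}$ on $(X,\mu)$ defines a weighted graph
$\Gamma_{\alpha} \triangleq (X,k_{\alpha})$. Its density and
normalized kernel are
\begin{equation} \label{eqn: kernel}
m_{\alpha}(x) \triangleq \int_X k_{\alpha}(x,u) \, d\mu(u), \qquad
a_{\alpha}(x,y) \triangleq
\frac{k_{\alpha}(x,y)}{\sqrt{m_{\alpha}(x) \, m_{\alpha}(y)}}.
\end{equation}
Let $A_{\alpha}$ be the integral operator with kernel $a_{\alpha}$.
The kernels of its powers are $a_{\alpha}^{(1)} \triangleq a_{\alpha}$
and
\begin{equation} \label{eqn: iterate}
a_{\alpha}^{(s+1)}(x,y) \triangleq
\int_X a_{\alpha}^{(s)}(x,u) \, a_{\alpha}(y,u) \, d\mu(u).
\end{equation}
With $x_{\alpha} \triangleq (x,\alpha)$, the pointwise and global
diffusion distances at time $t \in \N$ are given by
\begin{align}
D^{(t)}(x_{\alpha},y_{\beta}) &\triangleq
\big\| a_{\alpha}^{(t)}(x,\cdot) - a_{\beta}^{(t)}(y,\cdot)
\big\|_{L^2(X,\mu)}, \label{eqn: pointwise} \\
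\Dt(\Gamma_{\alpha},\Gamma_{\beta})^2 &\triangleq
\big\| A_{\alpha}^t - A_{\beta}^t \big\|_{HS}^2
= \int_X D^{(t)}(x_{\alpha},x_{\beta})^2 \, d\mu(x),
\label{eqn: global}
\end{align}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\section{Spectral formulas and the common embedding}
\label{sec: spectral}

This section recovers the identities in
\cite[Theorems 3.3, 3.5 and 4.1]{CH}, under the hypotheses made there.

\begin{assumption} \label{assumption 1}
The data satisfy the following conditions:
\begin{enumerate}
\item The measure $\mu$ is $\sigma$-finite, with $L^2(X,\mu)$
separable.
\item Every $k_{\alpha}$ is symmetric and positive definite, every
$m_{\alpha}$ is positive and integrable, and every $A_{\alpha}$ is
trace class.
\end{enumerate}
\end{assumption}

Choose an orthonormal basis $\{\psi_{\alpha}^{(i)}\}_i$ of
$L^2(X,\mu)$ consisting of eigenfunctions of $A_{\alpha}$, with
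eigenvalues $\lambda_{\alpha}^{(i)}$. The diffusion map, and the change
of coordinates on $\ell^2$, are
\begin{equation*}
\Psi_{\alpha}^{(t)}(x)[i] \triangleq
\big(\lambda_{\alpha}^{(i)}\big)^t \psi_{\alpha}^{(i)}(x), \qquad
(O_{\alpha \rightarrow \gamma} w)[i] \triangleq
\sum_j w[j] \, \langle \psi_{\gamma}^{(i)}, \psi_{\alpha}^{(j)} \rangle.
\end{equation*}

\begin{theorem} \label{thm: spectral}
Under Assumption \ref{assumption 1}, let $\alpha,\beta,\gamma \in \I$
and $t \in \N$. For almost every $(x,y)$,
\begin{align}
D^{(t)}(x_{\alpha},y_{\beta}) &=
\big\| O_{\alpha \rightarrow \gamma} \Psi_{\alpha}^{(t)}(x)
- O_{\beta \rightarrow \gamma} \Psi_{\beta}^{(t)}(y) \big\|_{\ell^2},
\label{eqn: common} \\
D^{(t)}(x_{\alpha},y_{\beta})^2 &=
\big\| \Psi_{\alpha}^{(t)}(x) \big\|_{\ell^2}^2
+ \big\| \Psi_{\beta}^{(t)}(y) \big\|_{\ell^2}^2
- 2 \sum_{i,j} \Psi_{\alpha}^{(t)}(x)[i] \, \Psi_{\beta}^{(t)}(y)[j] \,
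\langle \psi_{\alpha}^{(i)}, \psi_{\beta}^{(j)} \rangle.
\label{eqn: expanded}
\end{align}
Moreover,
\begin{equation} \label{eqn: global spectral}
\Dt(\Gamma_{\alpha},\Gamma_{\beta})^2 = \sum_{i,j}
\Big( \big(\lambda_{\alpha}^{(i)}\big)^t
- \big(\lambda_{\beta}^{(j)}\big)^t \Big)^2
\langle \psi_{\alpha}^{(i)}, \psi_{\beta}^{(j)} \rangle^2.
\end{equation}
\end{theorem}

As for a single graph \cite{CL}, the reason is that the diffusion map
lists the coordinates of a row of the kernel in an orthonormal basis.

\begin{proof}[Proof of Theorem \ref{thm: spectral}]
For almost every $x$, the row $a_{\alpha}^{(t)}(x,\cdot)$ lies in
$L^2(X,\mu)$, and its inner product with $\psi_{\alpha}^{(i)}$ is
$(A_{\alpha}^t \psi_{\alpha}^{(i)})(x) = \Psi_{\alpha}^{(t)}(x)[i]$.
Thus
\begin{equation} \label{eqn: row}
a_{\alpha}^{(t)}(x,\cdot) = \sum_i \Psi_{\alpha}^{(t)}(x)[i] \,
\psi_{\alpha}^{(i)} \quad \text{in } L^2(X,\mu).
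\end{equation}
Consequently $O_{\alpha \rightarrow \gamma}\Psi_{\alpha}^{(t)}(x)$
lists the coordinates of the same row in the basis
$\{\psi_{\gamma}^{(i)}\}_i$, and \eqref{eqn: common} is Parseval's
identity. Expanding the square of \eqref{eqn: pointwise} and inserting
\eqref{eqn: row} gives \eqref{eqn: expanded}, by continuity of the
inner product. Finally, the terms of \eqref{eqn: global spectral} are
the squares of the matrix entries
$\langle \psi_{\alpha}^{(i)},
(A_{\alpha}^t - A_{\beta}^t)\psi_{\beta}^{(j)} \rangle$, so their sum
is $\|A_{\alpha}^t - A_{\beta}^t\|_{HS}^2$.
\end{proof}

\section{Random sampling theorems} \label{sec: sampling}

We now come to the main results, which compare the distances on $X$
with those computed from a sample.

\subsection{Assumptions for sampling}

An open set $X \subset \R^d$ satisfies the cone condition if there is
a fixed bounded, open, convex cone $K$ such that each $x \in X$ is the
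vertex of a congruent copy $K_x \subset X$. A function belongs to
$C_b^{d+1}$ if it is $d+1$ times continuously differentiable, and it
and its derivatives of order $d+1$ are bounded.

\begin{assumption} \label{assumption 2}
The data satisfy the following conditions:
\begin{enumerate}
\item The set $X \subset \R^d$ is bounded and open, it satisfies the
cone condition, and $\mu$ is a Borel probability measure on it.
\item Every $k_{\alpha}$ is symmetric and belongs to
$C_b^{d+1}(X \times X)$.
\item There are constants with
$0 < C_1(\alpha) \leq k_{\alpha} \leq C_2(\alpha) < \infty$.
\end{enumerate}
\end{assumption}

This is Assumption 2 of \cite{CH} with positive definiteness removed.

\subsection{Empirical distances}

Draw $x^{(1)}, \ldots, x^{(n)}$ independently from $\mu$, and let
$\mu_n \triangleq \frac{1}{n}\sum_{i=1}^n \delta_{x^{(i)}}$. Write
$\Gamma_{\alpha,n}$ for the graph on the sample with weights
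$k_{\alpha}$. Replacing $\mu$ by $\mu_n$ in
\eqref{eqn: kernel}--\eqref{eqn: global} defines $m_{\alpha,n}$,
$a_{\alpha,n}^{(s)}$ and $D_n^{(t)}$ at all points of $X$, and it also
defines $\Dt_n$.

On the sample these are the usual matrix quantities. Let
$\K_{\alpha}[i,j] \triangleq \frac{1}{n} k_{\alpha}(x^{(i)},x^{(j)})$,
let $\D_{\alpha}$ be the diagonal matrix of its row sums, and let
$\A_{\alpha} \triangleq \D_{\alpha}^{-1/2}\K_{\alpha}\D_{\alpha}^{-1/2}$.
Induction on $t$ gives
$a_{\alpha,n}^{(t)}(x^{(i)},x^{(j)}) = n \, \A_{\alpha}^t[i,j]$, and so
\begin{align}
D_n^{(t)}(x_{\alpha}^{(i)},x_{\beta}^{(j)})^2 &=
n \sum_{l=1}^n \big( \A_{\alpha}^t[i,l] - \A_{\beta}^t[j,l] \big)^2,
\label{eqn: matrix} \\
\Dt_n(\Gamma_{\alpha,n},\Gamma_{\beta,n})^2 &=
\sum_{i,j=1}^n \big( \A_{\alpha}^t[i,j] - \A_{\beta}^t[i,j] \big)^2.
\nonumber
\end{align}

\begin{theorem} \label{thm: pointwise}
Under Assumption \ref{assumption 2}, fix $\alpha,\beta \in \I$ and
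$t \in \N$. There is a constant $C$, depending only on $X$,
$k_{\alpha}$, $k_{\beta}$ and $t$, such that for every $n \in \N$ and
$\tau > 0$, with probability at least $1-2e^{-\tau}$,
\begin{equation*}
\big| D^{(t)}(x_{\alpha},y_{\beta}) - D_n^{(t)}(x_{\alpha},y_{\beta})
\big| \leq C \sqrt{\frac{\tau}{n}}, \quad \text{for all } x,y \in X.
\end{equation*}
In particular, the bound holds simultaneously for all pairs of sample
points.
\end{theorem}

\begin{theorem} \label{thm: global}
In the setting of Theorem \ref{thm: pointwise}, and with a constant of
the same kind, one has with probability at least $1-2e^{-\tau}$,
\begin{equation*}
\big| \Dt(\Gamma_{\alpha},\Gamma_{\beta})
- \Dt_n(\Gamma_{\alpha,n},\Gamma_{\beta,n}) \big|
\leq C \sqrt{\frac{\tau}{n}}.
\end{equation*}
\end{theorem}

The proof will give both inequalities on the same event.

\begin{remark}
In \cite{CH} the left side of \eqref{eqn: matrix} is defined as
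$n^2 \|\A_{\alpha}^t[i,\cdot] - \A_{\beta}^t[j,\cdot]\|_{\R^n}^2$. This
agrees with \eqref{eqn: matrix} for the norm
$\|w\|_{\R^n}^2 = \frac{1}{n}\sum_l w[l]^2$, which is the norm required
by the identity $T_n = R_n^* R_n$ in Appendix B of that paper. The
factor $1/n$ is missing where the norm is written out in its Section
5.2. We treat this as a misprint, since it would make $D_n^{(t)}$ too
large by a factor of $\sqrt{n}$.
\end{remark}

\section{Proof of the random sampling theorems} \label{sec: proof}

We prove the square root estimate first for one function and then for
a family. After checking that the rows of $k_{\alpha}$ form a suitable
family, we deduce the two theorems.

\subsection{Square roots of sample means}

In this subsection $(X,\mu)$ may be any probability space. The first
lemma is a form of the Chernoff bound; compare \cite{Okamoto}.

\begin{lemma} \label{lem: one}
Let $0 \leq h \leq b$ and $\tau > 0$. With probability at least
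$1-2e^{-\tau}$,
\begin{equation*}
\big( \sqrt{\mu_n h} - \sqrt{\mu h} \big)^2 \leq \frac{b\tau}{n}.
\end{equation*}
\end{lemma}

\begin{proof}
We may take $b = 1$ and $p \triangleq \mu h > 0$. Given $q > 0$, define
$\theta$ by $e^{\theta} = \sqrt{q/p}$. Convexity gives
$e^{\theta h} \leq 1 + (e^{\theta}-1)h$, and hence
$\mu(e^{\theta h}) \leq \exp(p(e^{\theta}-1))$. By Markov's inequality,
independence, and the bound $-\theta \leq e^{-\theta}-1$,
\begin{equation*}
\mathbb{P}\big( \theta \, \mu_n h \geq \theta q \big)
\leq \exp\big( np(e^{\theta}-1) + nq(e^{-\theta}-1) \big)
= \exp\big( -n(\sqrt{q}-\sqrt{p})^2 \big).
\end{equation*}
Take $\sqrt{q} = \sqrt{p} + \sqrt{\tau/n}$ for the upper tail and
$\sqrt{q} = \sqrt{p} - \sqrt{\tau/n}$ for the lower tail. If the latter
number is not positive, the lower tail is empty.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma} \label{lem: family}
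Let $\F \subset B(X)$ be a family of nonnegative functions with finite
box dimension. There is a constant $C$ such that for every $n \in \N$
and $\tau > 0$, with probability at least $1-2e^{-\tau}$,
\begin{equation*}
\big| \sqrt{\mu_n g} - \sqrt{\mu g} \big| \leq C \sqrt{\frac{\tau}{n}},
\quad \text{for all } g \in \F.
\end{equation*}
\end{lemma}

\begin{proof}
Rescale so that $0 \leq g \leq 1$ for all $g \in \F$. For each
$j \geq 1$ fix a $2^{-j}$-net with at most $e^{vj}$ elements, where $v$
does not depend on $j$, and let $\pi_j g$ be an element of this net
nearest to $g$. Define
\begin{equation*}
g_0 \triangleq 0, \qquad
g_j \triangleq \big( \pi_j g - 3 \cdot 2^{-j} \big)_+, \qquad
h_j \triangleq g_j - g_{j-1} \qquad (j \geq 1).
\end{equation*}
For every $j \geq 0$ we have
\begin{equation*}
\big( g - 4 \cdot 2^{-j} \big)_+ \leq g_j \leq
\big( g - 2 \cdot 2^{-j} \big)_+.
\end{equation*}
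The upper bound for $g_{j-1}$ is the lower bound for $g_j$, so $g_j$
increases uniformly to $g$. The same bounds give
\begin{equation*}
0 \leq h_j \leq 6 \cdot 2^{-j}, \qquad g = \sum_{j \geq 1} h_j.
\end{equation*}

As $g$ ranges over $\F$, the layer $h_j$ ranges over at most $e^{2vj}$
functions. Apply Lemma \ref{lem: one} to each of them, with
$\tau_j \triangleq \tau + (2v+1)j$ in place of $\tau$. The total
probability of failure is at most
$\sum_{j \geq 1} 2e^{-\tau-j} \leq 2e^{-\tau}$. The sequences
$(\sqrt{\mu_n h_j})_j$ and $(\sqrt{\mu h_j})_j$ have $\ell^2$ norms
$\sqrt{\mu_n g}$ and $\sqrt{\mu g}$. When there is no failure, the
triangle inequality therefore gives, for all $g \in \F$,
\begin{equation*}
\big( \sqrt{\mu_n g} - \sqrt{\mu g} \big)^2
\leq \sum_{j \geq 1} \Big( \sqrt{\mu_n h_j} - \sqrt{\mu h_j} \Big)^2
\leq \sum_{j \geq 1} \frac{6 \cdot 2^{-j} \tau_j}{n}
= \frac{6(\tau + 4v + 2)}{n}.
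\end{equation*}
This proves the lemma for $\tau > \log 2$, and for other $\tau$ there
is nothing to prove.
\end{proof}

\subsection{The rows of the kernel}

Smoothness and the cone condition enter only through the following
lemma.

\begin{lemma} \label{lem: rows}
Under Assumption \ref{assumption 2}, the family
$\{k_{\alpha}(x,\cdot) : x \in X\} \subset B(X)$ has finite box
dimension.
\end{lemma}

\begin{proof}
We first bound the gradient. By Taylor's theorem, the Taylor polynomial
of degree $d$ of $k_{\alpha}(\cdot,u)$ at $x$ is bounded on $K_x$,
uniformly in $x$ and $u$. A rigid motion turns this into a bound on
$K$. Since all norms on the polynomials of degree at most $d$ are
equivalent, there is a constant $L$ with
$|\nabla_x k_{\alpha}(x,u)| \leq L$ for all $x,u \in X$.

Let $K$ have diameter $R$ and contain a ball of radius $\rho$, and let
$0 < \delta \leq 1$. Shrinking $K_x$ toward $x$ by the factor $\delta$
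gives a subset of $K_x$ that contains a ball of radius $\delta\rho$,
and hence a point $z$ of the lattice
$(\delta\rho/\sqrt{d}) \, \mathbb{Z}^d$. The segment from $x$ to $z$
lies in $X$, so
$\|k_{\alpha}(x,\cdot) - k_{\alpha}(z,\cdot)\|_{\infty} \leq LR\delta$.
The bounded set $X$ contains at most $C\delta^{-d}$ points of this
lattice.
\end{proof}

\subsection{Proof of Theorems \ref{thm: pointwise} and
\ref{thm: global}}

We apply Lemma \ref{lem: family} once, to the integrands in
\eqref{eqn: kernel}--\eqref{eqn: global}, and then go through those
four definitions in order.

\begin{proof}
Set
\begin{equation*}
f_{x,y} \triangleq a_{\alpha}^{(t)}(x,\cdot) - a_{\beta}^{(t)}(y,\cdot),
\qquad \Delta(u) \triangleq D^{(t)}(u_{\alpha},u_{\beta}).
\end{equation*}
Let $\F$ consist of the nonnegative functions
\begin{equation} \label{eqn: list}
k_{\gamma}(x,\cdot), \qquad
a_{\gamma}^{(s)}(x,\cdot) \, a_{\gamma}(y,\cdot), \qquad
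f_{x,y}^2, \qquad \Delta^2,
\end{equation}
where $x,y \in X$, $\gamma \in \{\alpha,\beta\}$ and $1 \leq s < t$.
This family does not depend on the sample.

The row $a_{\gamma}^{(s)}(x,\cdot)$ is the image of
$k_{\gamma}(x,\cdot)$ under the map
\begin{equation*}
g \mapsto A_{\gamma}^{s-1}
\bigg( \frac{g}{\sqrt{(\mu g) \, m_{\gamma}}} \bigg).
\end{equation*}
This map is Lipschitz in $\|\cdot\|_{\infty}$ on the set where
$C_1(\gamma) \leq g \leq C_2(\gamma)$, because $\mu g$ and $m_{\gamma}$
are at least $C_1(\gamma)$ and $A_{\gamma}$ is bounded on $B(X)$. By
Lemma \ref{lem: rows} and the rules in Section \ref{sec: box}, $\F$ has
finite box dimension.

Put $\varepsilon \triangleq \sqrt{\tau/n}$, and write $O(\varepsilon)$
for a quantity of absolute value at most $C\varepsilon$, where $C$
depends only on $X$, $k_{\alpha}$, $k_{\beta}$ and $t$. By Lemma
\ref{lem: family}, with probability at least $1-2e^{-\tau}$,
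\begin{equation} \label{eqn: event}
\sqrt{\mu_n g} = \sqrt{\mu g} + O(\varepsilon),
\quad \text{for all } g \in \F.
\end{equation}
We work on this event from now on. Since $\F$ is bounded, we also have
$\mu_n g = \mu g + O(\varepsilon)$ for all $g \in \F$.

The first functions in \eqref{eqn: list} give
$m_{\gamma,n} = m_{\gamma} + O(\varepsilon)$. Both densities are at
least $C_1(\gamma)$, and so the case $s = 1$ of
\begin{equation} \label{eqn: kernels close}
a_{\gamma,n}^{(s)}(x,y) = a_{\gamma}^{(s)}(x,y) + O(\varepsilon),
\quad \text{for all } x,y \in X, \enspace 1 \leq s \leq t,
\end{equation}
follows from \eqref{eqn: kernel}. Both kernels in
\eqref{eqn: kernels close} are bounded by
$(C_2(\gamma)/C_1(\gamma))^s$. If the estimate holds for some $s < t$,
the second functions in \eqref{eqn: list} therefore give
\begin{align*}
a_{\gamma,n}^{(s+1)}(x,y)
&= \mu_n \big( a_{\gamma,n}^{(s)}(x,\cdot) \, a_{\gamma,n}(y,\cdot) \big) \\
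&= \mu_n \big( a_{\gamma}^{(s)}(x,\cdot) \, a_{\gamma}(y,\cdot) \big)
+ O(\varepsilon)
= a_{\gamma}^{(s+1)}(x,y) + O(\varepsilon).
\end{align*}
This proves \eqref{eqn: kernels close} by induction.

Now use \eqref{eqn: kernels close} and the triangle inequality in
$L^2(X,\mu_n)$, followed by \eqref{eqn: event} with $g = f_{x,y}^2$:
\begin{equation*}
D_n^{(t)}(x_{\alpha},y_{\beta})
= \|f_{x,y}\|_{L^2(X,\mu_n)} + O(\varepsilon)
= \|f_{x,y}\|_{L^2(X,\mu)} + O(\varepsilon).
\end{equation*}
The last norm is $D^{(t)}(x_{\alpha},y_{\beta})$, which proves Theorem
\ref{thm: pointwise}. In particular
$D_n^{(t)}(u_{\alpha},u_{\beta}) = \Delta(u) + O(\varepsilon)$ for all
$u \in X$. The same two steps, with $g = \Delta^2$, now give
\begin{equation*}
\Dt_n(\Gamma_{\alpha,n},\Gamma_{\beta,n})
= \|\Delta\|_{L^2(X,\mu_n)} + O(\varepsilon)
= \|\Delta\|_{L^2(X,\mu)} + O(\varepsilon).
\end{equation*}
By \eqref{eqn: global} the last norm is
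$\Dt(\Gamma_{\alpha},\Gamma_{\beta})$, which proves Theorem
\ref{thm: global}.
\end{proof}

\begin{remark} \label{rem: general}
Of the kernels we used only symmetry, the bounds $C_1$ and $C_2$, and
the conclusion of Lemma \ref{lem: rows}. Both theorems therefore hold
on any probability space where these are available. Examples are
symmetric H\"older continuous kernels, bounded above and away from
zero, on an arbitrary bounded Borel subset of $\R^d$ or on a compact
Riemannian manifold. In these cases a net of $X$ gives a net of rows
directly.
\end{remark}

\begin{remark}
The constant in Theorem \ref{thm: pointwise} cannot be made to depend
on $C_1$, $C_2$ and $t$ alone, even for one positive definite kernel.
Take $X = \{1,\ldots,n\}$ with the uniform measure, and
$k(x,y) = 1 + \delta_{xy}$. Then $D^{(1)}(x,y) \leq \sqrt{2/n}$ for all
$x,y$. Since $1 \leq m_n \leq 2$, we have
$a_n(x,x) - a_n(y,x) \geq (\sqrt{2}-1)/\sqrt{2} > 1/4$ for $y \neq x$.
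If $x$ is drawn $M$ times, it follows that
$D_n^{(1)}(x,y) \geq \frac{1}{4}\sqrt{M/n}$. The largest multiplicity
among $n$ draws tends to infinity in probability, and hence so does
$\sqrt{n}$ times the largest error over pairs of sample points.
\end{remark}

\section{Conclusion} \label{sec: conclusion}

We have obtained both sampling theorems of \cite{CH} from one uniform
estimate for square roots of sample means. The estimate comes from the
Chernoff bound and a decomposition into nonnegative layers, and the
rest of the proof is deterministic. As in \cite{CH}, the kernels and
the diffusion time are held fixed, and we have not tried to optimize
the constants. A natural next question is whether the same
decomposition is useful when the bandwidth of the kernel shrinks with
$n$, where a uniform lower bound on the kernel is no longer available.

\appendix

\section{Convergence of the spectral formulas} \label{sec: convergence}

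The statements in \cite{CH} also specify two senses in which
\eqref{eqn: common} and \eqref{eqn: expanded} hold. We treat them here
under Assumption \ref{assumption 1}.

\subsection{Validity at every point}

In \cite{CH}, formula \eqref{eqn: expanded} is asserted at every point
under additional hypotheses, by appeal to Mercer's theorem. In fact
\eqref{eqn: common} and \eqref{eqn: expanded} always hold everywhere,
provided that each eigenfunction with $\lambda > 0$ is given its
natural values
$\psi(x) = \lambda^{-1} \langle a(x,\cdot), \psi \rangle$. Here and in
the next two paragraphs we drop the parameter. The argument is a
standard one for reproducing kernels; compare \cite{SS}.

Let $\HH$ be the Hilbert space with reproducing kernel $a$. Its
elements are pointwise limits of sequences of linear combinations of
rows, so they are measurable, and they satisfy
$|h(u)|^2 \leq a(u,u) \, \|h\|_{\HH}^2$. Choose sets $E_N$ of finite
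measure, increasing to $X$, on each of which $a(u,u)$ is bounded. If
$f \in L^2(X,\mu)$ vanishes outside some $E_N$, then
$h \mapsto \mu(hf)$ is a bounded functional on $\HH$. The element $w$
representing it satisfies $w(x) = \mu(a(x,\cdot)f)$ and
$\|w\|_{\HH}^2 = \mu(wf) = \langle Af,f \rangle$. Hence
\begin{equation} \label{eqn: evaluation}
\big| \mu\big( a(x,\cdot) f \big) \big|^2
\leq a(x,x) \, \langle Af, f \rangle, \quad \text{for all } x \in X.
\end{equation}

Taking $f = a(x,\cdot) 1_{E_N}$ gives $\|f\|^2 \leq a(x,x)\|A\|$, where
$\|A\|$ is the operator norm. Thus every row lies in $L^2(X,\mu)$, and
\eqref{eqn: evaluation} extends by density to all $f \in L^2(X,\mu)$.
It follows that $\langle a(x,\cdot), \psi \rangle = \lambda \psi(x)$
for every $x$: by definition if $\lambda > 0$, and by
\eqref{eqn: evaluation} if $\lambda = 0$. Since
$a^{(t)}(x,\cdot) = A^{t-1} a(x,\cdot)$, the expansion \eqref{eqn: row}
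holds for every $x$, and the proof of Theorem \ref{thm: spectral}
applies to every pair $(x,y)$.

\subsection{Convergence in mean square}

Write $r_{\alpha}(x) \triangleq \|a_{\alpha}^{(t)}(x,\cdot)\|$, which is
a square integrable function of $x$. The partial sums of
\eqref{eqn: row} are orthogonal projections of the row. The partial
sums of the three series in \eqref{eqn: expanded}, taken over
rectangles in the last case, are therefore bounded by
\begin{equation*}
r_{\alpha}(x)^2, \qquad r_{\beta}(y)^2, \qquad
r_{\alpha}(x) \, r_{\beta}(y).
\end{equation*}
By dominated convergence, the double series always converges in
$L^2(X \times X, \mu \otimes \mu)$, and each single series converges in
that space whenever its sum belongs to it. Likewise, the truncations of
the $\ell^2$ norm in \eqref{eqn: common} increase to $D^{(t)}$, and so
they converge in that space whenever $D^{(t)}$ belongs to it.

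This membership is automatic when $\mu$ is finite and the kernels
$a_{\alpha}$ are bounded. It is left implicit in \cite{CH}, but it does
not follow from Assumption \ref{assumption 1}. For example, take
$X = \N$, $\mu(\{i\}) = 2^{-i}$ and
$k(i,j) = 1 + 2^i i^{-2} \delta_{ij}$. Then $m(i) = 1 + i^{-2}$, and $A$
is a rank one operator plus a diagonal operator with summable entries.
For $t = 1$, however, $r(i)^2 \geq 2^{i-2} i^{-4}$, so $r^2$ is not
square integrable.

\end{document}
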